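# Multiagent Coverage Problems: How Far Must Agents See to Reconcile Anarchy and Stability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In coverage games, the price of anarchy and the price of stability conflict when utilities are generated by a distribution rule. We determine what remains of this conflict when a utility may be any function of what an agent sees within a given number of hops. Suppose that each resource is available to at most $\Delta$ agents, and let $\alpha=1-(1-1/\Delta)^\Delta>1-1/e$. Our main result is a potential game whose price of anarchy is arbitrarily close to $\alpha$ and whose price of stability is at least $1-\varepsilon$. Its radius is $O(\log(1/\varepsilon)\log\log(1/\varepsilon))$, independently of the number $n$ of agents, the action sets and the resource values. We also show that radius $\Omega(\log(1/\varepsilon))$ is necessary. To exceed $\alpha$, or to exceed $1/2$ with a price of stability of exactly one, radius $\Theta(\log n)$ is necessary and sufficient. The results extend to every nondecreasing concave welfare function.

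## I. Introduction

Sensor fields, vehicle fleets and robot teams are often too large to be operated from one place, so each component must act on what it can observe. Utility design is a standard way to program such components. The operator gives each agent an objective function, and a learning rule drives the system to a Nash equilibrium. A design is judged by its *price of anarchy* (PoA), the fraction of the optimal welfare secured by the worst equilibrium, and by its *price of stability* (PoS), the fraction secured by the best one.

The multiagent maximum coverage problem is the basic test case. Each agent selects one of several subsets of resources, and the welfare is the total value covered. Most designs use a *distribution rule* $f$, which pays an agent the share $f(k)$ of each selected resource that $k$ agents select. Gairing's rule [2] has a price of anarchy of $1-1/e$. The marginal contribution rule has a price of stability of $1$ and a price of anarchy of $1/2$.

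Ramaswamy, Paccagnan and Marden [1] proved that no distribution rule has both advantages. Price of anarchy $1-1/e$ forces price of stability $1-1/e$, and price of stability $1$ forces price of anarchy at most $1/2$. For games in which actions are single resources, they obtained both guarantees by using information gathered along paths of unbounded length. They asked whether less information suffices, and how performance should be weighed against the cost of propagating it. This leads to two questions.

1. Are the bound $1-1/e$ and the conflict between the two metrics caused by locality, or only by the special form of distribution rules?
2. How far must information travel to overcome each of them?

We answer both for arbitrary action sets in which each resource is available to a bounded number of agents. We impose no form on the utilities and restrict only their *radius*, the number of hops over which an agent can see.

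**Our Contribution.** The table states our results for maximum coverage. Here each resource is available to at most $\Delta$ agents, $\alpha=1-(1-1/\Delta)^\Delta$, and the implied constants depend on $\Delta$ and $\kappa$.

| Required PoA | Required PoS | Least radius |
|---|---|---|
| $\kappa\in(1/2,\alpha)$ | $1-\varepsilon$ | between $\Omega(\log\frac1\varepsilon)$ and $O(\log\frac1\varepsilon\log\log\frac1\varepsilon)$, for a design valid for all $n$ |
| $\kappa\in(1/2,1)$ | $1$ | $\Theta(\log n)$ |
| $\kappa\in(\alpha,1)$ | none | $\Theta(\log n)$ |

The main result is the upper bound in the first row (Theorem 5.1). A constant radius brings both metrics arbitrarily close to their best local values, and the loss in stability decays almost exponentially in the radius. The design is an exact potential game, so standard learning rules apply to it.

The lower bounds (Theorem 4.1) hold for all utility functions. They show that $\alpha$ is the true limit of locality. They also show that marginal contribution cannot be improved locally if the price of stability must be exactly one. Theorem 5.2 shows that a logarithmic radius removes both limits.

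**Related Work.** Optimal distribution rules for general welfare functions are computed in [3], [4]. The trade-off of [1] was extended to taxes in congestion games in [5]. The papers [6], [7] study agents that see less than a distribution rule requires, whereas our agents see more. Li and Marden [8] align equilibria with optima in convex problems by giving agents auxiliary state variables. Our designs leave the action sets unchanged.

Our constant $\alpha$ is the bounded-frequency version of the Poisson concavity ratio of Barman, Fawzi and Fermé [9], and our benchmark uses their rounding argument. Paccagnan and Gairing [10] derive taxes from a globally solved relaxation. The function $\phi_r$ below is related to the non-oblivious potential of Filmus and Ward [11], and it solves a Poisson equation as in the generator form of Stein's method [12]. The main new ingredient is a local potential that switches between $\phi_r$ and the true welfare.

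Roughgarden [13] derives barriers to good equilibria from computational and communication complexity. Ours use graph coverings, a classical tool in distributed computing [14], [15], together with a random instance in the style of Feige [16]. Yoshida [17] showed that an integrality gap plays a similar role for constant-time algorithms. Theorem 5.2 uses the clustering of Miller, Peng and Xu [18]. Low-diameter clusters are also used to certify approximate optimality in [19].

**Organization.** Section II presents the model and Section III collects three tools. Section IV proves the limits of local designs, and Section V gives the designs that meet them. Technical proofs are in the Appendix.

**Notation.** For a set $s$ of resources, $v(s)=\sum_{r\in s}v_r$. We write $\mathrm{Bin}$ for a binomial random variable and $\mathbb Z_k$ for the integers modulo $k$.

## II. Model and Performance Metrics

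### A. Coverage problems

Let $N=\{1,\dots,n\}$ be a set of agents and $\mathcal R$ a finite set of resources with values $v_r>0$. Agent $i$ chooses an action $a_i\in\mathcal A_i\subseteq2^{\mathcal R}$. Let $a_{ir}\in\{0,1\}$ indicate whether $r\in a_i$, and let $|a|_r=\sum_ia_{ir}$. Let $N_r$ be the set of agents having some action that contains $r$. We discard resources with $N_r=\emptyset$ and agents that belong to no $N_r$.

We fix a *frequency* bound $\Delta\ge2$ and require $|N_r|\le\Delta$ for all $r$. The number and size of the actions are unrestricted. We also fix a nondecreasing concave function $w$ on $\{0,\dots,\Delta\}$ with $w(0)=0$ and $w(1)=1$. The welfare of an allocation $a$ is
$$W(a)=\sum_{r\in\mathcal R}v_r\,w(|a|_r),\qquad \mathrm{OPT}=\max_aW(a).$$
Maximum coverage is the case $w(j)=\min\{j,1\}$. Since $j\le\Delta w(j)$, every allocation satisfies
$$\sum_{i,r}v_ra_{ir}\le S,\qquad\text{where } S=\Delta\cdot\mathrm{OPT}.\tag{1}$$

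The *incidence graph* $H$ has vertex set $V=N\cup\mathcal R$ and an edge $(i,r)$ whenever $i\in N_r$. Two agents are *neighbors* if they belong to a common $N_r$. We write $B_\rho(i)$ for the set of agents within $\rho$ neighbor hops of $i$.

### B. A game theoretic model

The *view of radius $\rho$* of agent $i$ consists of the agents in $B_\rho(i)$ with $i$ marked, their action sets, their current actions, and the values of the resources in those action sets. Agents and resources are identified only by the relative order of their indices, which is enough to express priority rules.

A *design of radius $\rho$* is an arbitrary real function $U$ of views. It gives agent $i$ the utility $U_i(a)$ obtained by applying $U$ to its view. Every distribution rule has radius one.

An allocation $a$ is an *equilibrium* if $U_i(a)\ge U_i(s,a_{-i})$ for all $i$ and all $s\in\mathcal A_i$. We define
$$\mathrm{PoA}(U)=\inf_G\ \min_{a\in \mathrm{NE}(G)}\frac{W(a)}{\mathrm{OPT}},\qquad \mathrm{PoS}(U)=\inf_G\ \max_{a\in \mathrm{NE}(G)}\frac{W(a)}{\mathrm{OPT}},$$
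where $G$ ranges over all problems as above and $\mathrm{NE}(G)$ is the set of equilibria. A problem without equilibria contributes $0$ to both quantities. We write $\mathrm{PoA}_n$ and $\mathrm{PoS}_n$ when $G$ has at most $n$ agents. In that case the design may depend on $n$.

A design is a *potential design* if every problem has a function $\Psi$ with $U_i(s,a_{-i})-U_i(a)=\Psi(s,a_{-i})-\Psi(a)$ for all $i$, $s$ and $a$. Every maximizer of $\Psi$ is then an equilibrium.

Two constants govern the results. The first is
$$\alpha=\min_{1\le j\le\Delta}\frac{\mathbb E\,w(\mathrm{Bin}(\Delta,j/\Delta))}{w(j)}.$$
The second, $\beta$, is the infimum of $W(a)/\mathrm{OPT}$ over all problems and all allocations at which no single agent can increase $W$. It is the price of anarchy of the marginal contribution design, which has radius one, potential $W$ and price of stability $1$. For maximum coverage, $\alpha=1-(1-1/\Delta)^\Delta$ and $\beta=1/2$ [1].

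## III. Preliminary Results

Let $x=(x_i)_{i\in N}$ be a profile of independent mixed actions. Let $x_{ir}$ be the probability that the action of $i$ contains $r$, and let $X_r=\sum_ix_{ir}$. Averaging (1) gives $\sum_{i,r}v_rx_{ir}\le S$.

Let $F_r:[0,1]^{N_r}\to\mathbb R$ be the multilinear function with $F_r(a)=w(|a|_r)$ at $0/1$ vectors. Its partial derivatives lie in $[0,1]$. The expected welfare of $x$ is $F(x)=\sum_rv_rF_r(x)\le\mathrm{OPT}$.

Our first tool is a good mixed profile that can be computed locally. It will serve as a benchmark.

**Proposition 3.1.** *Let $\xi\in(0,1/2)$ and $T_0=\lceil\Delta^2\xi^{-2}\ln(1/\xi)\rceil$. There are mixed actions $x_i$ of full support, each determined by the action sets and values in the view of radius $T_0$ of agent $i$, such that $F(x)\ge(\alpha-3\xi)\,\mathrm{OPT}$.*

The proof is in the Appendix.

Our second tool turns a benchmark into incentives. For a function $f$ of allocations, let
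$$L_if(a)=\mathbb E_{s\sim x_i}f(s,a_{-i})-f(a)$$
be the expected change when agent $i$ switches to its benchmark action. Define
$$\phi_r(a)=\int_0^1\frac{F_r(x+t(a-x))-F_r(x)}{t}\,dt.$$

**Lemma 3.2.** *We have $-X_r\le\phi_r(a)\le|a|_r$. The function $\phi_r$ is affine in each $a_{ir}$, with slope in $[0,1]$. Moreover,*
$$|L_i\phi_r(a)|\le a_{ir}+x_{ir},\qquad \sum_{i\in N_r}L_i\phi_r(a)=F_r(x)-F_r(a).\tag{2}$$

*Proof.* The integrand lies in $[-X_r,|a|_r]$, because the partial derivatives of $F_r$ lie in $[0,1]$. By multilinearity, $\phi_r$ is affine in $a_{ir}$ with slope $\int_0^1\partial_iF_r(x+t(a-x))\,dt\in[0,1]$. Hence $L_i\phi_r(a)$ equals $x_{ir}-a_{ir}$ times this slope. Summing over $i$ gives $-\int_0^1\frac{d}{dt}F_r(x+t(a-x))\,dt=F_r(x)-F_r(a)$. $\square$

Our third tool produces problems that look alike locally. A *lift of degree $L$* of a graph replaces each vertex by $L$ copies and each edge by a perfect matching between the corresponding copies.

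A lift of $H$ defines a new problem. Copies of $r$ have value $v_r$. For each $s\in\mathcal A_i$, a copy of agent $i$ has the action consisting of its adjacent copies of the resources in $s$. Copies are ordered first by the indices of their originals. An allocation $a$ lifts to an allocation of welfare $L\,W(a)$ in which all copies imitate their originals.

**Lemma 3.3.** *(i) Every finite bipartite graph $H$ has a constant $C_H$ such that, for each integer $\ell\ge1$, some lift of $H$ of degree at most $C_H^{\ell}$ has girth greater than $\ell$.*

*(ii) Suppose that the incidence graph of a problem has girth greater than $4\rho+2$. Then, under any design of radius $\rho$, its equilibria lift to equilibria of every lift.*

*Proof.* (i) We use the construction of Margulis [20]. The group $SL_2(\mathbb Z)$ contains free groups of every finite rank, so we may assign free generators $g_e$ to the edges of $H$. Let the integer $\Lambda$ bound the absolute row sums of all $g_e^{\pm1}$, and put $k=\Lambda^\ell+2$. Index the copies by $SL_2(\mathbb Z_k)$, and join $(i,g)$ to $(r,gg_e)$ for each edge $e=(i,r)$. The degree is at most $k^4$.

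A cycle of length at most $\ell$ would give a nonempty reduced word of length at most $\ell$ that is congruent to the identity modulo $k$. Its entries have absolute value at most $\Lambda^\ell$, so it would equal the identity. This contradicts freeness.

(ii) The ball of radius $2\rho+1$ around $i$ in $H$ is a tree. The corresponding ball around any copy of $i$ therefore projects isomorphically onto it. So the copy and the original have the same view, both before and after a unilateral deviation. $\square$

## IV. The Trade-off for Arbitrary Local Utilities

### A. Characterizing the limits

The following theorem applies to every design, whether or not it has a potential or can be evaluated efficiently.

**Theorem 4.1.** *For every $\eta\in(0,1)$ there is a constant $C=C(w,\Delta,\eta)>1$ such that every design $U$ of radius $\rho$ satisfies the following for all $n\ge C^{\rho+1}$.*

*(i) $\mathrm{PoA}_n(U)\le\alpha+\eta$.*

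*(ii) If $\mathrm{PoS}_n(U)\ge1-C^{-(\rho+1)}$, then $\mathrm{PoA}_n(U)\le\beta+\eta$.*

For maximum coverage, $\alpha\to1-1/e$ as $\Delta\to\infty$. Part (i) therefore shows that, without a frequency bound, Gairing's rule is asymptotically optimal among all designs of radius $o(\log n)$. Part (ii) shows that a conflict between the two metrics survives at every fixed radius. It permits the conflict to be exponentially small, and Section V shows that it nearly is.

### B. Proof of Theorem 4.1

*Part (i).* We construct a problem in which every allocation is poor, and a lift of it that has a good allocation.

Let $j$ attain the minimum defining $\alpha$, and let $J=\{1,\dots,j\}\subseteq\mathbb Z_\Delta$. Fix an integer $d>\Delta^3\ln\Delta/(2\eta^2)$. Apply Lemma 3.3(i) with $\ell=4\rho+2$ to the complete bipartite graph on $\Delta$ agents and $d$ resources. If the lift has degree $L$, it has $\Delta L$ agents and $dL$ resources, and each resource is adjacent to $\Delta$ agents.

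Give every resource value $1$. Draw independent uniform offsets $o_{ir}\in\mathbb Z_\Delta$ on the edges. Each agent has actions indexed by $k\in\mathbb Z_\Delta$, and an adjacent resource $r$ belongs to action $k$ of agent $i$ exactly when $k+o_{ir}\in J$.

For a fixed choice of action indices, the loads are independent with law $\mathrm{Bin}(\Delta,j/\Delta)$. By Hoeffding's inequality, the welfare exceeds $dL(\alpha w(j)+\eta)$ with probability at most $e^{-2dL\eta^2/\Delta^2}<\Delta^{-\Delta L}$. There are $\Delta^{\Delta L}$ choices of indices. Hence some offsets give a problem $G$ with
$$\mathrm{OPT}(G)\le dL(\alpha+\eta)w(j).$$

Next we lift $G$, indexing copies by $\mathbb Z_\Delta$. Number the agents adjacent to $r$ as $i_1,\dots,i_\Delta$. Join $(r,t)$ to $(i_m,k)$ when $k+o_{i_mr}=t+m$. If every copy $(i,k)$ plays action $k$, then $(r,t)$ is selected by exactly those $j$ agents for which $t+m\in J$. The optimum of the lift is thus at least $\Delta dL\,w(j)$.

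If $G$ has no equilibrium, the claim is immediate. Otherwise Lemma 3.3(ii) gives an equilibrium of the lift with welfare at most $\Delta dL(\alpha+\eta)w(j)$. Both problems have at most $\Delta^2L\le C^{\rho+1}$ agents for a suitable $C$.

*Part (ii).* We construct a poor allocation that looks uniquely optimal to every agent.

Choose a problem with allocations $a$ and $b$ such that no single agent can increase $W$ at $a$, and $W(a)<(\beta+\eta)W(b)$. Keep only the actions $a_i$ and $b_i$. Add to each $a_i$ a new private resource of value $\zeta>0$, small enough to preserve the inequality. A single switch from $a_i$ to $b_i$ now loses at least $\zeta$.

Let $\bar v$ be the largest value, and fix an integer $d\ge8\bar v/\zeta$. Split each resource $r$ into $d$ parallel resources of value $v_r/d$. Then take a lift $G$ of girth greater than $4\rho+2$, as in Lemma 3.3(i). We keep the names $a$ and $b$ for the lifted allocations. Their welfare ratio is unchanged, and each single switch still loses at least $\zeta$.

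Suppose that a nonempty set $Z\subseteq B_\rho(i)$ of agents switches, and put $k_r=|Z\cap N_r|$. If $k_r\le1$, the welfare change at $r$ equals the sum of the changes caused by the individual switches. Otherwise it exceeds that sum by at most $2k_r\bar v/d\le4(k_r-1)\bar v/d$. The set $Z$ and its adjacent resources span a forest, so $\sum_{r:k_r\ge1}(k_r-1)\le|Z|$. The total change is therefore at most
$$-\zeta|Z|+4\bar v|Z|/d\le-\zeta/2.\tag{3}$$

Form a problem $G_i$ by keeping only the agents in $B_{\rho+1}(i)$ and restricting those outside $B_\rho(i)$ to their action in $a$. Agent $i$ has the same views in $G_i$ as in $G$. Switches within $B_\rho(i)$ also have the same effect on welfare. By (3), the restriction of $a$ is optimal in $G_i$, and every other allocation is worse by at least $\zeta/2$.

The degrees and values in $G$ are bounded independently of $\rho$. So for a suitable $C$ we have $C^{-(\rho+1)}\mathrm{OPT}(G_i)<\zeta/2$ for all $i$, and $G$ has at most $C^{\rho+1}$ agents. The hypothesis on $\mathrm{PoS}_n$ then forces the restriction of $a$ to be an equilibrium of $G_i$. Hence $i$ has no profitable deviation in $G$. This holds for every $i$, so $a$ is an equilibrium of $G$ with welfare less than $(\beta+\eta)\mathrm{OPT}$. $\square$

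## V. Using Information to Reconcile Anarchy and Stability

We now construct a design that approaches the point $(\mathrm{PoA},\mathrm{PoS})=(\alpha,1)$. Like the state-based rule of [1], it has two modes. Where the allocation does well against the benchmark, agents maximize the true welfare. Where it does poorly, they maximize the functions $\phi_r$. The mode is set by a *switch* $\lambda_u\in[0,1]$ at each vertex $u$ of $H$, and the switches are computed by message passing.

Fix $\eta,\varepsilon\in(0,1)$ and put
$$\delta=\frac{\eta}{36\Delta},\qquad\sigma=\delta^6,\qquad\theta=\frac{\sigma^2}{2\ln(4/\varepsilon)},\qquad q=1+\theta,\qquad p=2+\theta.$$
Let $T$ be the least positive integer with $4Tq^{1-T}\le\sigma^2$, and let $\gamma=2q^{1-T}/\sigma$. Then $\gamma T\le\sigma/2$ and $T=O(\theta^{-1}\log(1/\theta))$. Let $x$ be the benchmark of Proposition 3.1 with $\xi=\eta/6$, so that $F(x)\ge(\alpha-\eta/2)\mathrm{OPT}$.

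Given an allocation $a$, define the *deficit* $z_r$, a perturbed deficit $y_r$, and positive edge weights $c_{ir}=c_{ri}$ by
$$z_r=v_r\big(F_r(x)-F_r(a)\big),\qquad y_r=z_r+\delta v_r\big(\phi_r(a)-\Delta F_r(x)\big),$$
$$c_{ir}=v_r\big(\delta^{-3}a_{ir}+\delta^{-5}x_{ir}\big).$$
Set $y_i=0$ for agents. For each vertex $u$, let
$$\mu_u=\sum_{u'}c_{uu'},\qquad D_u=(1+2\sigma^2)\mu_u-\sigma y_u,$$
where $u'$ ranges over the vertices adjacent to $u$ in $H$.

Starting from $\psi^0\equiv1$, run $T$ rounds of
$$\psi^{t+1}_u=\min\Big\{1,\ \Big(\frac1{D_u}\sum_{u'}c_{uu'}\psi^t_{u'}\Big)^{1/q}\Big\},\qquad\text{and set }\lambda_u(a)=(\psi^T_u)^p.\tag{4}$$

Finally, for $\lambda\in[0,1]^V$ define
$$Q(a,\lambda)=\sum_r\lambda_ry_r-\sum_{(i,r)}c_{ir}\,h(\lambda_i,\lambda_r),\qquad h(s,t)=\frac{s+t-p(st)^{1/p}}{\sigma}+2\sigma(s+t).$$
The first sum rewards turning switches on where there is a deficit. The second charges for differences between adjacent switches. The potential of our design is
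$$\Psi(a)=W(a)+Q(a,\lambda(a)).\tag{5}$$

**Theorem 5.1.** *For all $\eta,\varepsilon\in(0,1)$, the function (5) is the potential of a design $U$ of radius*
$$O\Big((\Delta/\eta)^{13}\,\log(4/\varepsilon)\,\log\log(16/\varepsilon)\Big)$$
*with $\mathrm{PoA}(U)\ge\alpha-\eta$ and $\mathrm{PoS}(U)\ge1-\varepsilon$. Moreover, every maximizer of $\Psi$ has welfare at least $(1-\varepsilon)\mathrm{OPT}$.*

For example, consider maximum coverage with $\Delta=2$. By [1], no distribution rule has a price of anarchy above $2/3$, and a rule attaining $2/3$ has price of stability $2/3$. Theorem 5.1 approaches $(3/4,1)$. Its last statement also describes the long-run behavior of log-linear learning, which concentrates on potential maximizers as the noise vanishes [21].

A logarithmic radius removes the remaining limits, although the next design is not computationally efficient.

**Theorem 5.2.** *For all $n$ and $\eta\in(0,1)$, there is a design $U$ of radius $O(\eta^{-1}\log(2n/\eta))$ with $\mathrm{PoA}_n(U)\ge1-\eta$ and $\mathrm{PoS}_n(U)=1$.*

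Combining Theorems 4.1, 5.1 and 5.2 gives the following characterization.

**Corollary 5.3.** *Fix $w$, $\Delta$ and a target $\kappa<1$.*

*(i) If $\beta<\kappa<\alpha$, the least radius achieving $\mathrm{PoA}\ge\kappa$ and $\mathrm{PoS}\ge1-\varepsilon$ is $\Omega(\log\frac1\varepsilon)$ and $O(\log\frac1\varepsilon\log\log\frac1\varepsilon)$ as $\varepsilon\to0$.*

*(ii) If $\kappa>\beta$, the least radius achieving $\mathrm{PoA}_n\ge\kappa$ and $\mathrm{PoS}_n=1$ is $\Theta(\log n)$.*

*(iii) If $\kappa>\alpha$, the least radius achieving $\mathrm{PoA}_n\ge\kappa$ is $\Theta(\log n)$.*

### A. Proof of Theorem 5.1

#### 1) Locality and basic estimates

Write $\Psi=\sum_r\Psi_r$, where
$$\Psi_r(a)=v_rF_r(a)+\lambda_r(a)y_r-\sum_{i\in N_r}c_{ir}h(\lambda_i(a),\lambda_r(a)).$$
By Proposition 3.1 and (4), each $\Psi_r$ is determined by the view of radius $\rho_0=T_0+T+1$ of any agent in $N_r$. Let $U_i$ be the sum of the terms $\Psi_r$ for which $N_r$ meets $B_{\rho_0}(i)$. The omitted terms do not depend on $a_i$. Thus $U$ has potential $\Psi$, and its radius $2\rho_0$ is as claimed.

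Lemma 3.2, together with $|a|_r\le\Delta F_r(a)$ and $F_r(x)\le X_r$, gives
$$y_r\le(1-\delta\Delta)z_r,\qquad\sum_r|y_r-z_r|\le3\delta S,\qquad|y_r|\le2v_r(|a|_r+X_r)\le\mu_r.\tag{6}$$
In particular $\mu_u/2\le D_u\le2\mu_u$, so (4) is well defined. Put $M(\lambda)=\sum_u\mu_u\lambda_u$. From (1),
$$\sigma\sum_{(i,r)}c_{ir}\le2\delta S,\qquad\sigma M(\lambda)\le4\delta S.\tag{7}$$

We need two lemmas, both proved in the Appendix. The second says that $\lambda(a)$ nearly maximizes $Q(a,\cdot)$ and responds in a controlled way to one agent's move.

**Lemma 5.4.** *The function $h$ is convex on $[0,1]^2$, and $h(s,t)\ge|s-t|+\sigma(s+t)-\sigma\varepsilon/4$.*

**Lemma 5.5.** *(i) If $\lambda_u(a)<1$, then $\partial Q/\partial\lambda_u\le0$ at $(a,\lambda(a))$. For every $\lambda'\in[0,1]^V$,*
$$Q(a,\lambda')\le Q(a,\lambda(a))+\gamma\sum_u\mu_u(a)\,|\lambda_u(a)-\lambda'_u|.$$

*(ii) If $a'=(s,a_{-i})$, then*
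$$\sum_u\mu_u(a')\,|\lambda_u(a')-\lambda_u(a)|\le32\,T\delta^{-3}\big(v(a_i)+v(s)\big).$$

Taking $\lambda'=0$ in part (i) gives
$$Q(a,\lambda(a))\ge-\gamma M(\lambda(a)).\tag{8}$$

#### 2) Proof of the PoS result

The bonus $Q$ cannot make up for the welfare that an allocation loses.

**Lemma 5.6.** *For every allocation $a$ and every $\lambda\in[0,1]^V$,*
$$Q(a,\lambda)\le(1-\delta\Delta)\big(\mathrm{OPT}-W(a)\big)-\sigma M(\lambda)+\varepsilon\delta S/2.$$

*Proof.* Let $Z\subseteq V$, and let the agents in $Z$ switch independently to their benchmark actions. A resource $r\in Z$ then has expected welfare at least $v_rF_r(x)-\sum_{i\in N_r\setminus Z}c_{ir}$. A resource $r\notin Z$ has expected welfare at least $v_rF_r(a)-\sum_{i\in N_r\cap Z}c_{ir}$. Both bounds hold because $c_{ir}\ge v_r|a_{ir}-x_{ir}|$ and the partial derivatives of $F_r$ lie in $[0,1]$.

The expected welfare is at most $\mathrm{OPT}$. So $\sum_{r\in Z}z_r$, minus the total weight of the edges leaving $Z$, is at most $\mathrm{OPT}-W(a)$. Apply this to $Z=\{u:\lambda_u>t\}$ and integrate over $t\in[0,1]$ to obtain
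$$\sum_r\lambda_rz_r-\sum_{(i,r)}c_{ir}|\lambda_i-\lambda_r|\le\mathrm{OPT}-W(a).$$
On the other hand, (6), (7) and Lemma 5.4 give
$$Q(a,\lambda)\le(1-\delta\Delta)\sum_r\lambda_rz_r-\sum_{(i,r)}c_{ir}|\lambda_i-\lambda_r|-\sigma M(\lambda)+\varepsilon\delta S/2.$$
Since $0<1-\delta\Delta<1$, the lemma follows. $\square$

Let $a^{\rm opt}$ be optimal, and let $M=M(\lambda(a^{\rm opt}))$, computed with the weights of $a^{\rm opt}$. By (8) and Lemma 5.6,
$$-\gamma M\le Q(a^{\rm opt},\lambda(a^{\rm opt}))\le-\sigma M+\varepsilon\delta S/2.$$
As $\gamma\le\sigma/2$, this gives $\gamma M\le\varepsilon\delta S/2$. Hence $\Psi(a^{\rm opt})\ge\mathrm{OPT}-\varepsilon\delta S/2$.

If $a$ maximizes $\Psi$, then Lemma 5.6 yields
$$\mathrm{OPT}-\varepsilon\delta S/2\le\Psi(a)\le\mathrm{OPT}-\delta\Delta\big(\mathrm{OPT}-W(a)\big)+\varepsilon\delta S/2.$$
Since $S=\Delta\cdot\mathrm{OPT}$, we conclude that $W(a)\ge(1-\varepsilon)\mathrm{OPT}$. This proves the statements about the price of stability and the potential maximizers.

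#### 3) Informal discussion of the PoA result

We must show that the total deficit $\sum_rz_r=F(x)-W(a)$ is small at every equilibrium. By Lemma 5.5, we may treat the switches as frozen during a unilateral deviation. We then split the resources into two groups.

Where the switches are almost fully on, the term $\lambda_rz_r$ cancels the dependence of $W$ on the allocation, and agents effectively maximize $\phi_r$. By (2), a deficit there would make some benchmark deviation profitable. Where the switches are not fully on, the deficit is small because otherwise (4) would have raised them. The penalty $h$ controls the errors at the border between the two groups.

#### 4) Proof of the PoA result

Fix any allocation $a$. Let $\Gamma_i\ge0$ be the largest gain available to agent $i$ by a unilateral deviation, and let $\Gamma=\sum_i\Gamma_i$. We prove that
$$W(a)\ge(\alpha-\eta)\,\mathrm{OPT}-\Gamma/\delta.\tag{9}$$
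At an equilibrium $\Gamma=0$, so (9) completes the proof. Write $\lambda=\lambda(a)$ and $\psi=\psi^T$. Put $\hat h_{ir}=h(\lambda_i,\lambda_r)+\sigma$, so that $\hat h_{ir}\ge|\lambda_i-\lambda_r|$ by Lemma 5.4.

*Step 1: the switches vary slowly.* By (6), $\sum_r\lambda_ry_r\le F(x)\le S/2$. Together with (7) and (8), this gives
$$\sum_{(i,r)}c_{ir}\hat h_{ir}\le S/2+\gamma M(\lambda)+2\delta S\le S/2+4\delta S\le S.$$
From the definition of $c_{ir}$ we obtain
$$\sum_{(i,r)}v_r(a_{ir}+x_{ir})|\lambda_i-\lambda_r|\le\delta^3S,\qquad\delta^{-3}\sum_{(i,r)}v_rx_{ir}\hat h_{ir}\le\delta^2S.\tag{10}$$

*Step 2: freezing the switches.* Let $a'=(s,a_{-i})$. Apply Lemma 5.5(i) at $a'$ with $\lambda'=\lambda$, and then apply part (ii). Since $\gamma T\le\delta^6/2$,
$$W(a')+Q(a',\lambda)\le\Psi(a')+16\delta^3\big(v(a_i)+v(s)\big).$$
Also $\Psi(a')\le W(a)+Q(a,\lambda)+\Gamma_i$. With $\lambda$ fixed, and up to a constant independent of the allocation $b$,
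$$W(b)+Q(b,\lambda)=\sum_rv_r\big[(1-\lambda_r)F_r(b)+\delta\lambda_r\phi_r(b)\big]-\delta^{-3}\sum_{(j,r)}v_rb_{jr}h(\lambda_j,\lambda_r).$$
Average over $s\sim x_i$. Using $L_iF_r(a)\ge-a_{ir}$ and $(x_{ir}-a_{ir})h(\lambda_i,\lambda_r)\le x_{ir}\hat h_{ir}+\sigma a_{ir}$, we get
$$\delta\sum_r\lambda_rv_rL_i\phi_r\le\Gamma_i+\sum_rv_r\Big[a_{ir}(1-\lambda_r)+\delta^{-3}x_{ir}\hat h_{ir}+\delta^3a_{ir}+16\delta^3(a_{ir}+x_{ir})\Big].\tag{11}$$

*Step 3: the deficit where the switches are on.* Define
$$m_u=\max\{0,\,1-(1-\lambda_u)/\delta^2\}\in[0,1].$$
Since $m_i(1-\lambda_i)\le\delta^2$, every edge satisfies
$$m_i(1-\lambda_r)\le\delta^2+|\lambda_i-\lambda_r|,\qquad|m_i\lambda_r-m_r|\le\delta^2+2\delta^{-2}|\lambda_i-\lambda_r|.\tag{12}$$
Multiply (11) by $m_i$ and sum over $i$. By (1), (10), (12) and $\delta\le1/72$,
$$\delta\sum_{(i,r)}m_i\lambda_rv_rL_i\phi_r\le\Gamma+(2\delta^2+34\delta^3)S\le\Gamma+4\delta^2S.$$
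By (2), (10) and (12), replacing $m_i\lambda_r$ by $m_r$ changes the sum $\sum_{(i,r)}m_i\lambda_rv_rL_i\phi_r$ by at most $2\delta^2S+2\delta S\le3\delta S$. The identity in (2) now gives
$$\sum_rm_rz_r\le7\delta S+\Gamma/\delta.\tag{13}$$

*Step 4: the deficit elsewhere.* If $m_u<1$, then $\lambda_u<1$, so $\partial Q/\partial\lambda_u\le0$ by Lemma 5.5(i). Writing out the derivative and using $\psi_u^{-q}\ge\psi_u^{-1}$, we have
$$y_u\le\sum_{u'}c_{uu'}\Big[\frac{1-\psi_{u'}/\psi_u}{\sigma}+2\sigma\Big].$$
Multiply by $1-m_u$ and sum over $u$. For an edge with $\psi_u\ge\psi_{u'}$ we have $m_u\ge m_{u'}$. Its two terms of order $1/\sigma$ therefore add up to
$$\frac{c_{uu'}}{\sigma}(\psi_u-\psi_{u'})\Big[\frac{1-m_u}{\psi_u}-\frac{1-m_{u'}}{\psi_{u'}}\Big]\le0.$$
Hence $\sum_r(1-m_r)y_r\le4\sigma\sum_{(i,r)}c_{ir}\le8\delta S$. By (6), $\sum_r(1-m_r)z_r\le11\delta S$.

Adding this to (13) gives
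$$F(x)-W(a)\le18\delta S+\Gamma/\delta=(\eta/2)\,\mathrm{OPT}+\Gamma/\delta.$$
Since $F(x)\ge(\alpha-\eta/2)\mathrm{OPT}$, this proves (9) and the theorem. $\square$

Inequality (9) also bounds the transient behavior. By (7), (8) and Lemma 5.6, the range of $\Psi$ is at most $2\,\mathrm{OPT}$. Suppose that at each step an agent with the largest gain plays a best response. Whenever the welfare is below $(\alpha-2\eta)\mathrm{OPT}$, the step raises $\Psi$ by more than $\delta\eta\,\mathrm{OPT}/n$. There are thus at most $72n\Delta/\eta^2$ such steps.

### B. Proof of Theorem 5.2

Let $\nu=\eta/8$ and $R=\lceil\nu^{-1}\ln(4n/\eta)\rceil$. Put
$$\pi_i=\frac{\eta}{2n}\max_{s\in\mathcal A_i}v(s),\qquad \pi(a,b)=\sum_{i:\,a_i\ne b_i}\pi_i.$$
Then $\pi_i>0$ and $\sum_i\pi_i\le(\eta/2)\mathrm{OPT}$.

Let $\tilde U_i(a)$ be the maximum of $W(b)-\pi(a,b)$ over all $k\in B_R(i)$ and all $b$ that agree with $a$ outside $B_R(k)$. Subtract the welfare of the resources that no agent of $B_{2R}(i)$ can select. This term does not depend on $a_i$, and the difference defines a design $U$ of radius $2R+1$. At an optimal allocation, $\tilde U_i$ takes its largest possible value $\mathrm{OPT}$ for every $i$. Hence $\mathrm{PoS}_n(U)=1$.

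Now let $a$ be an equilibrium. Choose $k\in N$, and an allocation $b$ agreeing with $a$ outside $B_R(k)$, to maximize $W(b)-\pi(a,b)$. If $b_i\ne a_i$ for some $i$, then $k\in B_R(i)$ and
$$\tilde U_i(b_i,a_{-i})\ge W(b)-\pi(a,b)+\pi_i>\tilde U_i(a),$$
which is a contradiction. So $b=a$. Therefore every set $Z$ contained in a ball of radius $R$ satisfies
$$W(a^{\rm opt}_Z,a_{-Z})-W(a)\le\sum_{i\in Z}\pi_i.\tag{14}$$

Following [18], let each agent $k$ draw an independent exponential variable $E_k$ of rate $\nu$. Assign each agent $i$ to the $k$ that maximizes $E_k-\mathrm{dist}(i,k)$, with distance measured in neighbor hops. With probability at least $1-\eta/4$, all $E_k$ are at most $R$, and then every cluster lies in a ball of radius $R$. In the opposite event, use singleton clusters instead.

Fix $r$ and $i\in N_r$. By memorylessness, the best value for $i$ beats the second best by more than $2$ with probability at least $e^{-2\nu}\ge1-\eta/4$. In that case all neighbors of $i$ choose the same $k$. So $N_r$ lies in one cluster with probability at least $1-\eta/2$.

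Sum (14) over the clusters. A resource with $N_r$ inside one cluster contributes $v_r[w(|a^{\rm opt}|_r)-w(|a|_r)]$ to the left side. Any other resource contributes at least $-v_rw(|a|_r)$, because concavity gives $w(j)-w(j-l)\le(l/j)w(j)$ for $1\le l\le j$. Taking expectations,
$$(1-\eta/2)\,\mathrm{OPT}-W(a)\le(\eta/2)\,\mathrm{OPT}.\qquad\square$$

## VI. Conclusions

The two limitations of distribution rules have different causes. The ceiling on the price of anarchy comes from locality, and information must travel a logarithmic distance to raise it above $\alpha$. The conflict with the price of stability comes almost entirely from the form of the utilities. It decays almost exponentially as agents see farther, although no fixed radius removes it completely.

Three matters remain open. The bounds in Corollary 5.3(i) differ by a factor of $\log\log(1/\varepsilon)$. The radius in Theorem 5.1 grows polynomially with $\Delta$, and we do not know whether it can be made independent of $\Delta$. Finally, the exponent $13$ has not been optimized, and a design for practical use would need a much smaller radius.

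## VII. Appendix

### A. Proof of Proposition 3.1

Let $\bar w$ be the piecewise linear interpolation of $w$, extended by $\bar w(X)=X$ for $X\le0$ and by $w(\Delta)$ for $X\ge\Delta$. Define
$$g(X)=\frac1{2\xi}\int_{X-\xi}^{X+\xi}\bar w(t)\,dt,\qquad P(x)=\sum_rv_r\,g(X_r).$$
The function $g$ is concave and nondecreasing, and its derivative is $1/(2\xi)$-Lipschitz. Also $g\le\bar w$, $g(0)=0$, and $g(j)\ge w(j)-\xi\ge(1-\xi)w(j)$ for integers $1\le j\le\Delta$. Hence $P(a^{\rm opt})\ge(1-\xi)\mathrm{OPT}$.

We run the Frank–Wolfe method with step $\tau=\xi^2/\Delta^2$. Start with each $x_i^0$ uniform on $\mathcal A_i$. In round $t$, let $\hat x_i$ be uniform on the actions $s$ that maximize $\sum_{r\in s}v_rg'(X_r^t)$, and set $x^{t+1}=(1-\tau)x^t+\tau\hat x$. Each $x_i^t$ has full support and is determined within radius $t$.

By the choice of $\hat x$ and concavity,
$$\sum_rv_rg'(X_r^t)(\hat X_r-X_r^t)\ge P(a^{\rm opt})-P(x^t).$$
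By (1), $\sum_rv_r(\hat X_r-X^t_r)^2\le\Delta\sum_rv_r(\hat X_r+X_r^t)\le2\Delta^2\mathrm{OPT}$. Therefore
$$P(x^{t+1})\ge P(x^t)+\tau\big[(1-3\xi/2)\,\mathrm{OPT}-P(x^t)\big].$$
Since $P(x^0)\ge0$, the profile $x=x^{T_0}$ satisfies $P(x)\ge(1-3\xi)\mathrm{OPT}$.

Hoeffding [22, Theorem 3] proved that, among sums of $\Delta$ independent Bernoulli variables with a given mean, the binomial minimizes the expectation of every concave function. Thus $F_r(x)\ge\mathbb E\,w(\mathrm{Bin}(\Delta,X_r/\Delta))$. The right side is a Bernstein polynomial with concave coefficients, so it is concave in $X_r$. It is at least $\alpha w(j)$ at each integer $j$, and hence at least $\alpha\bar w(X_r)$ on $[0,\Delta]$. It follows that $F(x)\ge\alpha P(x)\ge(\alpha-3\xi)\mathrm{OPT}$. $\square$

### B. Proof of Lemma 5.4

The function $(st)^{1/p}$ is concave because $p\ge2$, so $h$ is convex.

Over $g\ge0$, the expression $pg^{2/p}-(2+\sigma^2)g$ is maximized when $g^{\theta/p}=(1+\sigma^2/2)^{-1}$. Its maximum is
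$$\theta(1+\sigma^2/2)^{-2/\theta}\le\theta e^{-\sigma^2/(2\theta)}=\theta\varepsilon/4\le\sigma^2\varepsilon/4.$$
Take $g=\sqrt{st}\le(s+t)/2$. Then
$$h(s,t)\ge\frac{(\sqrt s-\sqrt t)^2}{\sigma}+\frac{3\sigma}2(s+t)-\frac{\sigma\varepsilon}4.$$
Finally, $\frac\sigma2(s+t)\ge\frac\sigma4(\sqrt s+\sqrt t)^2$, and
$$\frac{(\sqrt s-\sqrt t)^2}{\sigma}+\frac\sigma4(\sqrt s+\sqrt t)^2\ge|s-t|.\qquad\square$$

### C. Proof of Lemma 5.5

*Part (i).* The update (4) preserves positivity and order, and $\psi^1\le\psi^0$. Hence $\psi^t$ is nonincreasing in $t$. In the variables $\ln\psi_u$, the update is a contraction with factor $1/q$ in the maximum norm. Since $\mu_u/D_u\ge1/2$, the first step has size at most $\ln2<1$. Therefore
$$\|\ln\psi^T-\ln\psi^{T-1}\|_\infty\le q^{1-T}.$$

Put $Y^t_u=D_u^{-1}\sum_{u'}c_{uu'}\psi^t_{u'}$. Then
$$(1-q^{1-T})\,Y^{T-1}_u\le Y^T_u\le Y^{T-1}_u,\qquad(\psi^T_u)^q=\min\{1,Y^{T-1}_u\}.$$
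The definitions of $Q$ and $D_u$ give
$$\sigma Q(a,\lambda)=p\sum_{(i,r)}c_{ir}(\lambda_i\lambda_r)^{1/p}-\sum_uD_u\lambda_u.$$
At $\lambda(a)$ we therefore have
$$\sigma\,\frac{\partial Q}{\partial\lambda_u}=D_u\Big(\frac{Y^T_u}{(\psi^T_u)^q}-1\Big).$$
This is always at least $-D_uq^{1-T}\ge-\sigma\gamma\mu_u$, and it is nonpositive when $\lambda_u(a)<1$. Consequently, for every $u$ and every $\lambda'_u\in[0,1]$,
$$\frac{\partial Q}{\partial\lambda_u}\,(\lambda'_u-\lambda_u(a))\le\gamma\mu_u|\lambda'_u-\lambda_u(a)|.$$
Summing over $u$ and using the concavity of $Q(a,\cdot)$ proves part (i).

*Part (ii).* Let $\omega=\delta^{-3}(v(a_i)+v(s))$. Interpolate the data $c$, $\mu$ and $D$ linearly from their values at $a$ to their values at $a'$, with parameter $\tau\in[0,1]$. Run (4) for each $\tau$. The data remain positive, $\mu_u\le2D_u$ still holds, and the iterates are still nonincreasing in $t$.

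Let a dot denote $d/d\tau$. We have $\sum_{(j,r)}|\dot c_{jr}|\le\omega$ and $\sum_u|\dot\mu_u|\le2\omega$. Lemma 3.2 gives $\sum_r|y_r(a')-y_r(a)|\le\omega$, so $\sum_u|\dot D_u|\le3\omega$. Thus the numbers $e_u=|\dot D_u|+\sum_{u'}|\dot c_{uu'}|$ sum to at most $5\omega$.

Each $\psi^t_u$ is Lipschitz in $\tau$. Fix a $\tau\in(0,1)$ at which all of them are differentiable, and define
$$I_t=\sum_uD_u(\psi^t_u)^q\,|\dot\psi^t_u|,\qquad\text{so that } I_0=0.$$
If $\psi^{t+1}_u=1$, its derivative vanishes. Otherwise $D_u(\psi^{t+1}_u)^q=\sum_{u'}c_{uu'}\psi^t_{u'}$ holds near $\tau$. Differentiating and multiplying by $\psi^{t+1}_u\le1$ gives, in both cases,
$$D_u(\psi^{t+1}_u)^q|\dot\psi^{t+1}_u|\le\psi^{t+1}_u\sum_{u'}c_{uu'}|\dot\psi^t_{u'}|+e_u.$$

Sum over $u$ and exchange the order of summation. If $\dot\psi^t_{u'}\ne0$, then $t\ge1$ and $\psi^t_{u'}<1$. By monotonicity in $t$, the coefficient of $|\dot\psi^t_{u'}|$ is then
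$$\sum_uc_{uu'}\psi^{t+1}_u\le\sum_uc_{uu'}\psi^{t-1}_u=D_{u'}(\psi^t_{u'})^q.$$
Hence $I_{t+1}\le I_t+5\omega$, and so $I_T\le5T\omega$.

Since $\dot\lambda_u=p(\psi^T_u)^q\dot\psi^T_u$ and $p\le3$, we obtain $\sum_u\mu_u|\dot\lambda_u|\le30T\omega$ for almost every $\tau$. The interpolated $\mu_u$ is at least $\min\{\mu_u(a),\mu_u(a')\}$, and $|\lambda_u(a')-\lambda_u(a)|\le1$. Integrating over $\tau$ therefore gives
$$\sum_u\mu_u(a')|\lambda_u(a')-\lambda_u(a)|\le\sum_u|\mu_u(a')-\mu_u(a)|+30T\omega\le32T\omega.\qquad\square$$
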